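# When do twisted group rings compute equivariant algebraic K-theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazelton proved that the homotopy Mackey functors of the equivariant algebraic K-theory of a $G$-ring are the K-groups of its twisted group rings, provided $|G|$ is invertible in the ring. For commutative rings we replace this hypothesis by a necessary and sufficient one, with coefficients in any subring of $\mathbb Q$. For trivial actions the rational comparison is governed by a sharp threshold at $p$-adic valuation $p/(p-1)$. Below it, the kernel and cokernel have bounded exponent in all degrees. For $\mathbb Z/p^2$, with $p$ dividing $|G|$, the cokernel has infinite rank already in degree zero. We also find the optimal induction theorem over every commutative ring in which $p$ is nilpotent.

## 1. Introduction

Let a finite group $G$ act on a ring $R$. For $H\le G$, let $R_\theta[H]$ be the twisted group ring. Let $\mathcal V^H(R)$ be the category of $R_\theta[H]$-modules that are finitely generated projective over $R$, with all short exact sequences. This is the Waldhausen category $\mathcal P(R)^{hH}$ of Malkiewich and Merling [MM]. Thus
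$$G/H\longmapsto K_n^H(R):=K_n(\mathcal V^H(R))$$
is the $n$th homotopy Mackey functor of the equivariant K-theory studied in [Br].

Projective modules over the twisted group rings are stable under sums, restriction, induction and conjugation. Their inclusion therefore gives a map of spectral Mackey functors. On homotopy Mackey functors it is the *Cartan map*
$$c\colon K_n(R_\theta[H])\longrightarrow K_n^H(R)\qquad(n\ge0,\ H\le G).$$

### Previous results

- Brazelton [Br], building on Merling [Me], proved that $c$ is an isomorphism of Mackey functors when $|G|\in R^\times$.
- For commutative $R$, it is classical that tameness of the action suffices to identify the two module categories. See [CEPT] and Lemma 2 below.
- Over a field of characteristic $p$ with trivial action, $c$ is an isomorphism after inverting $p$. This is due to Brauer for $n=0$ [Se, §16] and to Dress and Kuku in general [DK]. The argument extends formally to $\mathbb F_p$-algebras. Vogeli [Vo] studies the cofibre of $c$ over such fields as a spectral Green functor.
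- Swan [Sw] proved that $K_0^G(\mathbb Z)_{\mathbb Q}$ is induced from cyclic subgroups. Over $\mathbb F_p$, cyclic subgroups of order prime to $p$ suffice. Clausen, Mathew, Naumann and Noel [CMNN2] deduce descent theorems from such "Swan induction" statements.

I know of no previous necessary and sufficient condition for the rational comparison, and of no treatment of the case $R=\mathbb Z/p^2$.

### New results

Let $A$ be a commutative $G$-ring. The inertia group of a prime ideal $\mathfrak p$ is
$$I_{\mathfrak p}=\{g\in G: ga-a\in\mathfrak p\text{ for all }a\in A\}.$$
A prime number $p$ is *wild* if it divides $|I_{\mathfrak p}|$ for some $\mathfrak p\ni p$. Let $w(A)$ be the product of the wild primes. It divides $|G|$, and it is $1$ under Brazelton's hypothesis.

Call $A$ *horizontally tame* if $|I_{\mathfrak p}|$ is a unit in $A/\mathfrak p$ whenever $A/\mathfrak p$ has characteristic zero. "Regular" will mean regular noetherian of finite Krull dimension.

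**Theorem A.** *For a commutative $G$-ring $A$, the following are equivalent.*

(a) *The map $c\colon K_0(A_\theta[G])_{\mathbb Q}\to K_0^G(A)_{\mathbb Q}$ is surjective.*

(b) *A single power of $w(A)$ kills the kernel and cokernel of $c\colon K_n(R_\theta[H])\to K_n^H(R)$ for all $n$, all $H$, and all $G$-rings $R$ with an equivariant homomorphism from $A$ to the centre of $R$.*

(c) *There is an equivariant homomorphism $S\to A$ with $S$ horizontally tame and smooth over $\mathbb Z$.*

(d) *Condition (a) holds for every subgroup of prime order in place of $G$.*

*Call $A$ **admissible** if these conditions hold. For a subring $\Lambda\subseteq\mathbb Q$, the maps $c\otimes\Lambda$ for $A$ are isomorphisms of Mackey functors in all degrees if and only if $A$ is admissible and $w(A)\in\Lambda^\times$. A regular $G$-ring is admissible if and only if it is horizontally tame.*

Next we make the criterion numerical. For a prime $p$, let $\mathcal O=\overline{\mathbb Z}_p$, with valuation normalized by $v(p)=1$. Fix a primitive $p$th root of unity $\zeta\in\mathcal O$. For $q=p^k>1$ put
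$$\varpi_q=q(\zeta-1),\qquad v(\varpi_q)=k+\frac1{p-1}.$$
Call a commutative ring *$q$-thick* if each of its finitely generated subrings admits a homomorphism to $\mathcal O/\varpi_q$. For $g\in G$, write $A^g$ for the invariant subring and $A_g=A/(ga-a:a\in A)$.

**Theorem B.** *A commutative ring with trivial action is admissible if and only if it is not $p$-thick for any prime $p$ dividing $|G|$. More generally, for any action:*

1. *If $A_g$ is $p$-thick for some $g$ of prime order $p$, then $A$ is not admissible.*
2. *If there is no $g$ of prime order $p$ for which $A^g$ is $p$-thick, then $A$ is admissible.*

For example, suppose $p$ divides $|G|$. Let $V$ be the ring of integers of a $p$-adic field, with uniformizer $\pi$ and ramification index $e$. Then group rings compute the homotopy Mackey functors for $V/\pi^m$ after inverting $p$ **exactly when $m/e<p/(p-1)$**.

Let $\varepsilon_H$ be the primitive idempotent of the rational Burnside ring of $G$ attached to $H$.

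**Theorem C.** *Let $A\ne0$ be commutative, with $p$ nilpotent and trivial action. Then $\varepsilon_H$ has nonzero image in $K_0^G(A)_{\mathbb Q}$ if and only if $H$ is cyclic and either $p\nmid|H|$ or $A$ is $q$-thick, where $q$ is the $p$-part of $|H|$.*

*These subgroups form the smallest family from which $K_*^G(A)_{\mathbb Q}$ is induced. For $A=\mathbb Z/p^m$, they are the cyclic subgroups of order not divisible by $p^m$.*

This interpolates between the induction theorems over $\mathbb F_p$ and over $\mathbb Z$.

**Theorem D.** *If $p$ divides $|G|$ and $m\ge2$, then the cokernel of*
$$c\colon K_0((\mathbb Z/p^m)[G])\to K_0^G(\mathbb Z/p^m)$$
*has infinite rank.*

In particular, $K_0^G$ is not invariant under the nilpotent extension $\mathbb Z/p^2\to\mathbb F_p$, even rationally. For noncommutative rings we obtain sufficient conditions, through Theorem A(b), and claim no converse.

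## 2. The Cartan exponent

Tensor product with the diagonal action makes $K_0^G(A)$ a commutative ring. The next lemma is Swan's Frobenius reciprocity argument.

**Lemma 1.** *The image of $c$ is an ideal of $K_0^G(A)$. If it contains the integer $N$, then $N$ kills all the kernels and cokernels in Theorem A(b).*

*Proof.* Consider the biexact functor
$$\otimes_A\colon\mathcal V^H(A)\times\mathcal V^H(R)\to\mathcal V^H(R).$$
Both $A_\theta[H]\otimes_A M$ and $E\otimes_A R_\theta[H]$ are direct sums of projective $R$-modules permuted simply transitively by $H$. They are therefore induced from the trivial group, hence projective. So $E\otimes_A M$ is projective whenever one factor is. This proves the first claim.

By additivity, $K_0^G(A)$ acts on the source and target of $c$. If $c(x)=N$, then tensoring with $x$ defines a map $s\colon K_n^H(R)\to K_n(R_\theta[H])$. Both $sc$ and $cs$ are multiplication by $c(x)=N$. ∎

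Let $\nu(A)=\nu_G(A)\ge0$ be the characteristic of the ring $K_0^G(A)/\operatorname{im}c$. Condition (a) says that $\nu(A)\neq0$. We use the following facts freely.

- An equivariant map $A\to A'$ gives $\nu(A')\mid\nu(A)$. Restriction gives $\nu_H(A)\mid\nu_G(A)$.
- The functors $K_0^G(-)$ and $K_0((-)_\theta[G])$ commute with finite products and filtered colimits of $G$-rings. In particular, if $A=\varinjlim A_i$ and $\nu(A)\ne0$, then $\nu(A_i)=\nu(A)$ for some $i$.

**Lemma 2.** *Every wild prime divides $\nu(A)$. If $w(A)=1$, then $\nu(A)=1$.*

*Proof.* Suppose $g\in I_{\mathfrak p}$ has prime order $p\in\mathfrak p$. The algebra $\kappa(\mathfrak p)[\langle g\rangle]$ is local. Hence every projective $A_\theta[G]$-module has rank divisible by $p$ at $\mathfrak p$, and $p\mid\nu(A)$.

Suppose the trace $A\to A^G$ is not onto. Since $A$ is integral over $A^G$, the image of the trace lies in a prime $\mathfrak p$ of $A$. Let $\phi\colon A\to\kappa(\mathfrak p)$ be the residue map. Then $\sum_g\phi\circ g=0$, and each distinct homomorphism in this sum occurs $|I_{\mathfrak p}|$ times. Independence of characters gives $|I_{\mathfrak p}|=0$ in $\kappa(\mathfrak p)$, so there is a wild prime.

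Thus if $w(A)=1$, some $u\in A$ has trace $1$. The map $a\mapsto a\sum_g g(u)g$ then splits the augmentation $A_\theta[G]\to A$, so $A$ is projective. ∎

Let $\Omega(G)$ be the Burnside ring. It maps to $K_0^G(A)$ by $X\mapsto A\otimes\mathbb Z[X]$. The marks $m_H(X)=|X^H|$ identify $\Omega(G)_{\mathbb Q}$ with $\prod_{(H)}\mathbb Q$, whose primitive idempotents are the $\varepsilon_H$.

By Dress [Dr], an idempotent lies in $\Omega(G)_{(\ell)}$ if its marks at $H$ and $H'$ agree whenever $H\lhd H'$ has index $\ell$. Consequently
$$\xi_p:=\sum_{(H),\ p\nmid|H|}\varepsilon_H\ \in\ \Omega(G)[1/p].$$
By triangularity of the table of marks, $\xi_p$ is a $\mathbb Z[1/p]$-combination of orbits $G/H$ with $p\nmid|H|$. Over a $\mathbb Z_{(p)}$-algebra these orbits give projective modules.

## 3. Regular rings

We need the following form of the Segal–Thomason localization principle (compare [Th]).

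**Lemma 3.** *Let $S$ be a regular $G$-ring, $\Lambda\subseteq\mathbb Q$ a subring, and $\varepsilon\in\Omega(G)\otimes\Lambda$ an idempotent. Suppose that, for every prime ideal $\mathfrak p$, we have $m_{\langle g\rangle}(\varepsilon)=0$ whenever $g\in I_{\mathfrak p}$ has order invertible in $\kappa(\mathfrak p)$. Then $\varepsilon=0$ in $K_0^G(S)\otimes\Lambda$.*

*Proof.* By the resolution theorem, $K_0^G(S)=G_0(S_\theta[G])$. Let $\mathcal M_d$ be the category of finitely generated $S_\theta[G]$-modules with support of dimension at most $d$. Localization and dévissage give exact sequences of $\Omega(G)$-modules
$$K_0(\mathcal M_{d-1})\to K_0(\mathcal M_d)\to\bigoplus_{\mathfrak p}G_0(\kappa(\mathfrak p)_\theta[D_{\mathfrak p}])\to0.$$
Here $\mathfrak p$ runs over orbit representatives with $\dim S/\mathfrak p=d$, and $D_{\mathfrak p}$ is the stabilizer. As $\varepsilon$ is idempotent, it suffices to show that it kills each summand on the right, tensored with $\Lambda$.

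Drop $\mathfrak p$ from the notation. Galois descent gives $\kappa\otimes\mathbb Z[D/I]\cong\kappa^{[D:I]}$ as semilinear representations. So restriction to $I$ followed by induction is multiplication by $[D:I]$ on the free abelian group $G_0(\kappa_\theta[D])$. This group therefore embeds in $G_0(\kappa[I])$.

In $G_0(\kappa[I])_{\mathbb Q}$, the element $\varepsilon$ vanishes, because its ordinary or Brauer character is $g\mapsto m_{\langle g\rangle}(\varepsilon)=0$. ∎

**Proposition 4.** *If $S$ is regular and horizontally tame, then $\nu(S)$ divides a power of $w(S)$. Conversely, every commutative $G$-ring $A$ with $\nu(A)\neq0$ is horizontally tame.*

*Proof.* Put $w=w(S)$. Let $J$ be the set of $f\in S^G$ for which $\nu(S[1/f])$ divides a power of $w$. We must show that $1\in J$.

*Step 1: $J$ is contained in no maximal ideal $\mathfrak q$ of $S^G$.* By passage to the colimit, it suffices to show that $\nu(S_{\mathfrak q})$ divides a power of $w$. By Lemma 2, we may assume $S_{\mathfrak q}$ has a wild prime $p$. Then $p\mid w$ and $p\in\mathfrak q$. So $S_{\mathfrak q}$ is a $\mathbb Z_{(p)}$-algebra, and by integrality $p$ lies in all its maximal ideals.

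Horizontal tameness now shows that the inertia groups at its characteristic zero points have order prime to $p$. Lemma 3 therefore applies to $1-\xi_p$. It gives $1=\xi_p$ in $K_0^G(S_{\mathfrak q})[1/p]$. Hence $\nu(S_{\mathfrak q})$ is a power of $p$.

*Step 2: $J$ is an ideal.* It is clearly stable under multiplication by $S^G$. Let $f,f'\in J$. Replace $S$ by $S[1/(f+f')]$, keeping $w$ fixed. Choose a power $N$ of $w$ and virtual projective modules $x,x'$ over $S[1/f]_\theta[G]$ and $S[1/f']_\theta[G]$ with $c(x)=N$ and $c(x')=N$.

By Lemma 1, $Nx$ and $Nx'$ agree after inverting $ff'$. Write them as $[P]-[F]$ and $[P']-[F']$, with $F,F'$ free of the same rank. If that rank is large enough, $P$ and $P'$ are isomorphic on the overlap and can be glued. We obtain $y\in K_0(S_\theta[G])$ such that $u=c(y)-N^2$ vanishes after inverting either $f$ or $f'$.

By the localization sequence for $G_0$, the class $u$ is represented by modules supported on $V(f)$, and also by modules supported on $V(f')$. These sets are disjoint, and products are computed by Tor. So $u^2=0$. Since $\operatorname{im}c$ is an ideal, it contains $N^4$. Thus $f+f'\in J$.

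*The converse.* Suppose $A$ is not horizontally tame. Then there are $\mathfrak p$ of residue characteristic zero and $g\in I_{\mathfrak p}$ of prime order $p$, with $p$ a nonunit in $A/\mathfrak p$. Let $B$ be the localization of $A/\mathfrak p$ at a maximal ideal containing $p$.

The trace of $g$ on $M\otimes_AB$ defines a homomorphism $K_0^G(A)\to B$ sending $1$ to $1$. It kills projectives, because $B[\langle g\rangle]$ is local. As $B$ has characteristic zero, $\nu(A)=0$. ∎

## 4. Smooth models and the proof of Theorem A

The next result is an equivariant $K_0$ analogue of the observation of Bhatt and Lurie that connective K-theory is left Kan extended from smooth algebras [EHKSY, Appendix A].

**Proposition 5.** *If $\nu(A)=N\neq0$, there is an equivariant map $S\to A$ with $S$ smooth over $\mathbb Z$ and $\nu(S)=N$.*

*Proof.* There are projective $A_\theta[G]$-modules $P,Q$ and finitely many exact sequences $0\to M_j'\to M_j\to M_j''\to0$ in $\mathcal V^G(A)$ such that
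$$N(A)+(Q)-(P)=\sum_j\pm\big((M_j)-(M_j')-(M_j'')\big)\tag{1}$$
in the free abelian group on isomorphism classes. Put $X=\operatorname{Spec}A$. Choose $L=\mathbb Z[G]^r$ so that $A\otimes L=A_\theta[G]^r$ surjects onto all these modules.

Each chain of surjections $A\otimes L\to M_j\to M_j''$ defines an equivariant map from $X$ to the scheme of two-step flags of locally free quotients of $L$, all ranks being allowed. Each of $P,Q$ is the image of an equivariant idempotent of $A\otimes L$. This defines an equivariant map from $X$ to the scheme of idempotent endomorphisms of $L$.

All these schemes are smooth and quasi-projective over $\mathbb Z$. On their product, each module in (1) has a tautological lift to an equivariant vector bundle, with the structure sheaf lifting $A$. The exact sequences lift too. The lifts of $P,Q$ are equivariant summands of the constant bundle with fibre $L$.

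For each pair of isomorphic modules in (1), pass to the scheme of all isomorphisms between their lifts. This scheme is smooth and affine over the previous base. The group acts on it by conjugation, and the tautological isomorphism is equivariant. An equivariant isomorphism over $A$ lifts the map from $X$ equivariantly.

We obtain an equivariant map $\phi\colon X\to Y$, with $Y$ smooth and quasi-projective, such that (1) holds for the lifted bundles on $Y$.

It remains to make $Y$ affine. By Jouanolou's device [We, §4], there is a torsor $T\to Y$ under a vector bundle, with $T$ affine. It need not be equivariant. Form the fibre product of its translates:
$$T'=\{(y,(t_g)_{g\in G}): t_g\in T\text{ lies over }g^{-1}y\},\qquad h\cdot(y,(t_g)_g)=(hy,(t_{h^{-1}g})_g).$$
This $G$-scheme is smooth over $Y$ and affine over $T$. So $T'=\operatorname{Spec}S$ with $S$ smooth.

Since $X$ is affine, $\phi$ lifts to some $\psi\colon X\to T$. Then $x\mapsto(\phi(x),(\psi(g^{-1}x))_g)$ is an equivariant map $X\to T'$. Pulling (1) back from $Y$ gives $\nu(S)\mid N$, and the map $S\to A$ gives $N\mid\nu(S)$. ∎

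*Proof of Theorem A.* Horizontal tameness passes from $S$ to any commutative $G$-ring receiving an equivariant map from $S$. It can also be tested on subgroups of prime order.

The implications (b)⇒(a)⇒(d) are clear. Propositions 5 and 4 give (a)⇒(c).

(d)⇒(c). For each subgroup $C$ of prime order, choose a smooth horizontally tame $C$-ring $S_C\to A$. Put
$$\operatorname{Spec}S=\prod_C\operatorname{Map}_C(G,\operatorname{Spec}S_C).$$
This smooth affine $G$-scheme receives an equivariant map from $\operatorname{Spec}A$. It maps $C$-equivariantly to each $\operatorname{Spec}S_C$, so it is horizontally tame.

(c)⇒(b). If $g$ has prime order $\ell\nmid w(A)$, then no prime ideal of $A$ contains $\ell$ and all elements $ga-a$. So there is an identity
$$1=\ell a_0+\sum_i a_i(gb_i-b_i).$$
Adjoin to $S$ a free orbit of variables for each of the elements $a_i,b_i$, and invert all translates of the corresponding expression. Do this for every such $g$.

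The resulting ring $S'$ is smooth, horizontally tame, and maps equivariantly to $A$. By construction $w(S')\mid w(A)$. Proposition 4 shows that $\nu(A)$ divides a power of $w(A)$, and Lemma 1 gives (b).

If $c\otimes\Lambda$ is an isomorphism, then $\nu(A)\in\Lambda^\times$. So $A$ is admissible, and $w(A)\in\Lambda^\times$ by Lemma 2. The converse follows from (b). The statement about regular rings is Proposition 4. ∎

## 5. An additive invariant at and above the threshold

In this section and the next, $C=\langle g\rangle$ is cyclic of order $q=p^k>1$ and acts trivially on all rings. Let $C'$ be its subgroup of index $p$. Then
$$\varepsilon_C=1-\tfrac1p[C/C']\in\Omega(C)[1/p].$$
For $1\le j\le q$ we have $v\binom qj=k-v(j)$ and $v(j)\le(j-1)/(p-1)$. Hence
$$\binom qj(\zeta-1)^{j-1}\in q\mathcal O.\tag{2}$$

The following invariant plays the role of a Brauer character at the $p$-singular element $g$. Let $\operatorname{Div}$ be the free abelian group on the set $\overline{\mathbb F}_p$. A bar denotes reduction modulo the maximal ideal of $\mathcal O$.

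**Proposition 6.** *Let $0\ne a\in\varpi_q\mathcal O$. There is a homomorphism $\delta\colon K_0^C(\mathcal O/a)\to\operatorname{Div}$ that kills all modules induced from $C'$ and satisfies $\delta(1)\ne0$.*

*Proof.* For nonzero $F\in\mathcal O[z]$, let $\operatorname{div}F=\sum[\bar\alpha]$, summed with multiplicity over the roots $\alpha$ lying in $\mathcal O$. This is additive on products and zero on constants. If $\bar F\neq0$, Gauss's lemma shows that it is the divisor of zeros of $\bar F$.

Put $b=a/q$, so that $\zeta-1$ divides $b$. Every $M\in\mathcal V^C(\mathcal O/a)$ is free over the local ring $\mathcal O/a$. Choose a basis, and lift the matrix of $g$ to a matrix $T$ over $\mathcal O$. For $\omega\in\{1,\zeta\}$ define
$$D_\omega(T)=\operatorname{div}\det\big(\omega(1+bz)-T\big),\qquad \delta(M)=D_1(T)-D_\zeta(T).$$

*Independence of the lift.* Write $T^q=1+aB$, and let $T'=T+aE$ be another lift. Put $x=\omega(1+bz)$. By (2),
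$$x^q-1=a\,h(z),\qquad h(z)=z+\cdots\in\mathcal O[z],$$
and $h$ does not depend on $\omega$. With $Q=\sum_{i=0}^{q-1}x^{q-1-i}T^i$, we have
$$(x-T)Q=a(h-B),\qquad (x-T')Q=a(h-B-EQ).$$

Since $\bar x=1$, the matrix $\bar Q=\sum_i\bar T^i$ is constant and independent of $\omega$. Both $\det(\bar h-\bar B)$ and $\det(\bar h-\bar B-\bar E\bar Q)$ are monic polynomials evaluated at the nonconstant polynomial $\bar h$. So they are nonzero. Taking determinants and divisors gives
$$D_\omega(T')-D_\omega(T)=\operatorname{div}\det(\bar h-\bar B-\bar E\bar Q)-\operatorname{div}\det(\bar h-\bar B).$$
The right side does not depend on $\omega$. Hence $\delta(M)$ does not depend on the lift.

*Additivity.* Changes of basis lift to $\mathcal O$, so $\delta(M)$ does not depend on the basis. For a short exact sequence, choose an adapted basis and a block triangular lift. This shows that $\delta$ is additive.

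*Induced modules.* A module induced from $C'$ has a $\mathbb Z/p$-grading in which $g$ has degree one. Choose $T$ of degree one as well. Then $T$ is conjugate to $\zeta^{-1}T$, so
$$D_\zeta(T)=D_1(\zeta^{-1}T)=D_1(T).$$

*The trivial module.* For $T=1$ we get $D_1=[0]$. The only root of $\zeta(1+bz)-1$ is
$$z_0=(\zeta^{-1}-1)/b,$$
and $v(z_0)\le0$. So $D_\zeta$ is either $0$, or $[\bar z_0]$ with $\bar z_0\ne0$. In both cases $\delta(1)\neq0$. ∎

*Proof of Theorem D.* Choose $C=\langle g\rangle\le G$ of order $q=p$. Take $a=p^m$ and $b=p^{m-1}$. Proposition 6 applies because $m\ge2\ge p/(p-1)$. Restriction to $C$, base change and $\delta$ define a homomorphism
$$\Delta\colon K_0^G(\mathbb Z/p^m)\to\operatorname{Div}.$$
It kills the image of $c$, because projective modules over the local ring $(\mathbb Z/p^m)[C]$ are free.

For a $d\times d$ integer matrix $Z$, let $M_Z$ be $(\mathbb Z/p^m)^d$ with $g$ acting by $1+bZ$. This is an action, since $(1+bZ)^p=1+a\,h(Z)$. Let $E_Z\in\operatorname{Div}$ be the divisor of eigenvalues of $\bar Z$.

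For $T=1+bZ$ we have $D_1(T)=E_Z$. The roots relevant to $D_\zeta(T)$ are $z_0+\zeta^{-1}\mu$, where $\mu$ runs over the eigenvalues of $Z$. If $p^m\neq4$, then $v(z_0)<0$. If $p^m=4$, then $z_0=-1$. Therefore
$$\delta(M_Z)=\begin{cases}E_Z,&p^m\neq4,\\ E_Z-E_{Z+1},&p^m=4.\end{cases}$$

Since $b^2\equiv0\pmod a$, we have $(1+bZ)^j\equiv1+bjZ\pmod a$. The double coset formula now gives
$$\Delta(\operatorname{ind}_C^GM_Z)=\sum_{y\in N_G(C)/C}\delta(M_{j_yZ}),\qquad\text{where }y^{-1}gy=g^{j_y}.$$

For each odd $d$, choose $Z$ whose characteristic polynomial is irreducible modulo $p$. The displayed divisor is then supported on elements of degree exactly $d$ over $\mathbb F_p$.

It is also nonzero. If $p^m\neq4$, it is a nonempty sum of nonzero effective divisors. If $p^m=4$, it is a positive multiple of $E_Z-E_{Z+1}$, and the traces of $\bar Z$ and $\bar Z+1$ differ because $d$ is odd.

These divisors have disjoint supports as $d$ varies, so they are linearly independent. ∎

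## 6. Vanishing below the threshold

We use the following standard consequence of the existence of quasi-finite flat quasi-sections [EGA IV, 17.16.2], applied over a complete discrete valuation ring.

**(Q)** *Let $W$ be $\mathbb Z$ or $\mathbb Z_p[\zeta]$. A finitely generated $W$-algebra in which $p$ is neither a unit nor a zero divisor admits a $W$-algebra homomorphism to $\mathcal O$.*

**Proposition 7.** *Let $A$ be a finitely generated commutative ring in which $p$ is nilpotent. If there is no homomorphism $A\to\mathcal O/\varpi_q$, then $\varepsilon_C=0$ in $K_0^C(A)_{\mathbb Q}$.*

*Proof.* We find an explicit relation over a quotient of a discrete valuation ring, and transfer it to $A$ through a blow-up. Write
$$A=\mathbb Z[t]/(f_1,\dots,f_r),$$
where $t$ is a finite set of variables and all $f_i\neq0$.

**Step 1: moving strictly below the threshold.** Consider the domain $\mathbb Z_p[\zeta][t][f_1/\varpi_q,\dots,f_r/\varpi_q]$. A $\mathbb Z_p[\zeta]$-algebra map from it to $\mathcal O$ would induce a map $A\to\mathcal O/\varpi_q$. So by (Q), $p$ is a unit in this domain:
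$$1=p\,\Phi(f_1/\varpi_q,\dots,f_r/\varpi_q).\tag{3}$$
Here $\Phi$ is a polynomial over $\mathbb Z_p[\zeta][t]$, of degree at most $d$ for some $d\ge1$.

Choose $\eta\in\mathcal O$ with $0<v(\eta)<1/(qd)$. Let $V$ be the ring of integers of $\mathbb Q_p(\zeta,\eta)$, and put
$$P=V[t],\qquad \varpi'=\varpi_q/\eta^q,\qquad\beta=(\zeta-1)/\eta.$$
Both $\varpi'$ and $\beta$ lie in the maximal ideal of $V$. By (3), the element $p/\eta^{qd}$ is invertible in $P[f_1/\varpi',\dots,f_r/\varpi']$. This element has positive valuation, so
$$p\text{ is invertible in }P[f_1/\varpi',\dots,f_r/\varpi'].\tag{4}$$

**Step 2: the relation over $V_1=V/\varpi'$.** This step is suggested by Almkvist's description of $K_0$ of endomorphisms [Al].

By (2), $\binom qj\beta^j\in\varpi_q\eta^{-j}V\subseteq\varpi'V$ for $1\le j\le q$. Hence $(1+\beta z)^q=1$ in $V_1[z]$. Both $p$ and $\eta$ are nilpotent in $V_1$, so $(z-\eta)^N=z^N$ for a sufficiently large power $N$ of $p$. Let $g$ act by multiplication by $1+\beta z$ on
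$$M=V_1[z]/(z^N)=V_1[z]/((z-\eta)^N).$$

Let $L$ be the rank one module on which $g$ acts by $\zeta=1+\beta\eta$. The $z$-adic filtration gives $[M]=N$. The $(z-\eta)$-adic filtration gives $[M]=N[L]$. So $[L]=1$ after inverting $p$.

The factorization $x^p-1=\prod_i(x-\zeta^i)$ gives $[V_1[C/C']]=\sum_{i=0}^{p-1}[L]^i$. Thus $\varepsilon_C=0$ in $K_0^C(V_1)[1/p]$.

**Step 3: a category suited to descent.** We use small idempotent complete stable ∞-categories and their relative tensor products [BGT]. For an $E_\infty$-algebra $B$ over $V$, put
$$\mathcal D_B=\operatorname{Perf}(B)\otimes_V\operatorname{Fun}(BC,\operatorname{Perf}V).$$
This symmetric monoidal category is functorial in $B$, and it maps to $\operatorname{Fun}(BC,\operatorname{Perf}B)$.

For $B=V_1$ this functor is fully faithful. Indeed, on the generators coming from $V$, it induces the maps
$$V_1\otimes_V^{\mathbf L}\operatorname{RHom}_{V[C]}(E,E')\to\operatorname{RHom}_{V[C]}(E,V_1\otimes_V^{\mathbf L}E').$$
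These are equivalences because $V_1$ is perfect over $V$.

The essential image contains the powers of $L$, which are defined over $V$, and is closed under extensions. It therefore contains all the filtrations used in Step 2. Consequently
$$\varepsilon_C=0\quad\text{in }K_0(\mathcal D_{V_1})[1/p].\tag{5}$$

**Step 4: the blow-up.** Put $A'=A\otimes_{\mathbb Z_p}V=P/(f_1,\dots,f_r)$. For a noetherian $P$-scheme $U$, define
$$F_*(U)=\varepsilon_C\cdot\mathbb K_*\big(\operatorname{Perf}(U)\otimes_P\mathcal D_{A'}\big)[1/p],$$
where $\mathbb K$ is nonconnective K-theory.

These groups have Mayer–Vietoris sequences for Zariski covers. Indeed, the localization sequences and excision equivalences of Thomason and Trobaugh [TT] are preserved by tensoring with a fixed $P$-linear category, and $\mathbb K$ is a localizing invariant. See [CMNN1, Appendix A]. The sequences respect $\varepsilon_C$, which acts through the second tensor factor.

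Let $\rho\colon Y\to\operatorname{Spec}P$ be the blow-up of the ideal $(f_1,\dots,f_r,\varpi')$. We claim that $F_*(U)=0$ for every affine open $U=\operatorname{Spec}B$ contained in a standard chart. Note that
$$\operatorname{Perf}(U)\otimes_P\mathcal D_{A'}=\mathcal D_{B\otimes_P^{\mathbf L}A'}.$$

On the chart where $\varpi'$ generates the ideal, $p$ is invertible by (4). Since $p$ is nilpotent in $A'$, we get $B\otimes_P^{\mathbf L}A'=0$.

On the chart where $f_i$ generates the ideal, $f_i$ is a nonzerodivisor dividing $\varpi'$. We get maps of $E_\infty$-algebras over $V$:
$$V_1\to B/f_i=B\otimes_P^{\mathbf L}(P/f_i)\to B\otimes_P^{\mathbf L}A'.$$
The K-groups in question are therefore modules over $K_0(\mathcal D_{V_1})$, and (5) gives $F_*(U)=0$. This proves the claim.

Finite intersections of the standard charts are affine, so Mayer–Vietoris gives $F_*(Y)=0$.

Since $P$ is regular and $\rho$ is proper, $R\rho_*$ preserves perfect complexes. By the projection formula it is $P$-linear, and $R\rho_*\rho^*$ is tensoring with $R\rho_*\mathcal O_Y$. This complex has class $1$ in $K_0(P)=\mathbb Z$, because $\rho$ is birational. Hence $F_*(\operatorname{Spec}P)$ is a retract of $F_*(Y)=0$. That is,
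$$\varepsilon_C=0\quad\text{in }K_0(\mathcal D_{A'})[1/p].$$

**Step 5: returning to modules.** The category $\operatorname{Fun}(BC,\operatorname{Perf}A')$ consists of the complexes of $A'[C]$-modules that are perfect over $A'$. As $A'$ is noetherian, such a complex has a bounded above resolution by finite free $A'[C]$-modules. Its sufficiently high syzygies are $A'$-projective. Truncating these resolutions identifies the category with $D^b(\mathcal V^C(A'))$.

Step 4 therefore gives $\varepsilon_C=0$ in $K_0^C(A')[1/p]$. Restriction of scalars to $A$ sends $\varepsilon_C$ to $(\operatorname{rank}_{\mathbb Z_p}V)\,\varepsilon_C$. The proposition follows. ∎

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* The statement for trivial actions follows from (1) and (2).

(1) Suppose $A$ is admissible, and put $C=\langle g\rangle$. Then $\nu_C(A_g)\neq0$, so $\nu_C(A_0)\ne0$ for some finitely generated subring $A_0\subseteq A_g$. If $A_g$ were $p$-thick, it would follow that $\nu_C(\mathcal O/\varpi_p)\neq0$.

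But projective modules over the local ring $(\mathcal O/\varpi_p)[C]$ are free, so $\delta$ kills them. Since $\delta(1)$ has infinite order, this is a contradiction.

(2) By Theorem A(d), we may assume $G=\langle g\rangle$ has order $p$. Choose a finitely generated subring $A_0\subseteq A^g$ with no map to $\mathcal O/\varpi_p$. It suffices to prove $\nu(A_0)\neq0$.

There is no map $A_0\to\mathcal O$. By (Q), $p$ is a unit in the quotient of $A_0$ by its $p$-power torsion. So $p^m(1-pu)=0$ for some $m$ and $u$, and
$$A_0\cong A_0/(p^m)\times A_0/(1-pu).$$
The second factor has $\nu=1$ by Lemma 2. Over the first, Proposition 7 says that the regular representation has rational class $p\cdot1$. So $\nu\neq0$ there too. ∎

*Proof of Theorem C.* Write $\varepsilon_H^G$ to indicate the ambient group. Comparing marks gives
$$\operatorname{res}^G_H\varepsilon_H^G=\varepsilon_H^H,\qquad \operatorname{ind}_H^G\varepsilon_H^H=[N_G(H):H]\,\varepsilon_H^G.$$
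So for the first assertion we may assume $G=H$. If $H$ is not cyclic, Lemma 3 with $S=\mathbb Z$ shows that $\varepsilon_H$ maps to zero.

Let $H=C\times C_0$ be cyclic, with $|C|=q$ a power of $p$ and $p\nmid|C_0|$. Then $\varepsilon_H$ is the product of the inflations of $\varepsilon_C^C$ and $\varepsilon_{C_0}^{C_0}$. If $q>1$ and $A$ is not $q$-thick, the first factor vanishes by Proposition 7, applied to a finitely generated subring of $A$.

In the remaining cases, put $B=\mathcal O/\varpi_q$ if $q>1$, and $B=\overline{\mathbb F}_p$ if $q=1$. Every finitely generated subring of $A$ maps to $B$. So it suffices to prove nonvanishing over $B$.

Decomposition into eigenspaces for $C_0$ gives
$$K_0^H(B)=K_0^C(B)\otimes R(C_0),$$
where $R(C_0)$ is the ordinary character ring. Under this identification, $\varepsilon_H$ becomes $\varepsilon_C\otimes\varepsilon_{C_0}$. The second factor is the characteristic function of the generators of $C_0$, so it is nonzero. The first is $1$ if $q=1$. If $q>1$, it is nonzero because $\delta(\varepsilon_C)=\delta(1)\neq0$.

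For general $G$, Frobenius reciprocity shows that the images of induction from a family $\mathcal F$ span
$$\sum_{H\in\mathcal F}\varepsilon_HK_*^G(A)_{\mathbb Q}.$$
The subgroups listed in the theorem form a family, so it is the smallest one with the induction property. Finally, $\mathbb Z/p^m$ is $p^k$-thick exactly when $m\ge k+1/(p-1)$, that is, when $k<m$. ∎

## 8. Examples and an application

**Truncated valuation rings.** Consider $V/\pi^m$ as in the introduction. If $m/e\ge p/(p-1)$, it maps to $\mathcal O/\varpi_p$. Conversely, any such map sends $\pi$ to an element of valuation $1/e$, because $\pi^e$ is a unit multiple of $p$ and $p\ne0$ in the target. This forces $m/e\ge p/(p-1)$. Theorems A and B now give the stated criterion.

**Singular orders.** Let $C_2$ act by complex conjugation. The ring $\mathbb Z[i]$ is regular and horizontally tame, so it is admissible. The order $\mathbb Z[2i]$ is also horizontally tame. However, $2i\mapsto0$ defines an invariant homomorphism to $\mathbb Z/4$, so $\mathbb Z[2i]$ is not admissible. Thus regularity is needed in the last sentence of Theorem A.

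**The fixed-point scheme does not determine admissibility.** Let $C_2$ act on $A=(\mathbb Z/4)[t]/(t^2)$ by $t\mapsto t+2$. Restriction of scalars to $\mathbb Z/4$ preserves projectives and sends $1\in K_0^{C_2}(A)$ to $2$. Since $\mathbb Z/4$ is not admissible, neither is $A$.

Yet $A$ has the same fixed-point scheme as the admissible ring $\mathbb F_2[t]/(t^2)$ with trivial action. So condition (c) cannot be replaced by a condition on fixed-point schemes alone.

Comparing Theorems A and B also gives a sharp existence theorem for fixed points.

**Corollary 8.** *Let $Z$ be a smooth affine $\mathbb Z$-scheme with an automorphism of order $p$. If the automorphism fixes a point of $Z(\mathcal O/\varpi_p)$, then it fixes a point of $Z(\mathcal O)$. This fails if $\varpi_p$ is replaced by any element of smaller positive valuation.*

*Proof.* By (Q), a finitely generated commutative $C_p$-ring is horizontally tame exactly when it has no invariant homomorphism to $\mathcal O$. If $Z$ had a fixed point modulo $\varpi_p$ but none over $\mathcal O$, Theorem A would make $\mathcal O/\varpi_p$ admissible. This contradicts Theorem B.

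Now let $0<v(a)<p/(p-1)$, and let $V$ be the ring of integers of $\mathbb Q_p(a)$. Then $V/a$ is admissible, and Theorem A(c) supplies the required counterexample. ∎
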